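\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ze}{\Zp^{\eps}}

\begin{document}
\title[$p$-local homology of Coxeter groups]{A short proof of Akita's
vanishing theorem for the $p$-local homology of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $W$ a Coxeter group in which no product of two
Coxeter generators has finite order divisible by $p$. Akita proved that
$H_k(W,\Zp)$ is zero for $1\leq k\leq 2(p-2)$. We give a short algebraic proof.
It applies one resolution twice, and needs neither the classification of finite
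Coxeter groups nor an induction on the rank.
\end{abstract}

\maketitle

\section{Introduction}
The homology of a Coxeter group $W$ is governed by its finite parabolic
subgroups. This principle goes back to Serre \cite{serre} and is developed at
length in Davis's book \cite{davis}. The homology has $2$-torsion already in
degree one. Torsion at an odd prime $p$, which is measured by the $p$-local
homology groups $H_k(W,\Zp)$, appears only later.

Howlett's computation of the Schur multiplier \cite{howlett} shows that there
is no odd torsion in degree two. For symmetric groups, the work of Nakaoka
\cite{nakaoka,nakaoka2} shows that there is no $p$-torsion below degree $2p-3$.
Akita \cite{akita} extended this range to Coxeter groups, and our aim is to give
a simpler proof of his result.

\begin{thm}[Akita]\label{main}
If $p$ is an odd prime and $W$ is a $p$-free Coxeter group, finite or infinite,
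then $H_k(W,\Zp)=0$ for $1\leq k\leq 2(p-2)$.
\end{thm}

The term \emph{$p$-free} means that, for all Coxeter generators $s$ and $t$, the
order of $st$ is infinite or prime to $p$. For $p\geq5$, dihedral groups show
that this hypothesis cannot be dropped, and the symmetric group on $p$ letters
shows that the range cannot be enlarged \cite[\S2.2 and \S4.2]{akita}.

Our proof uses a resolution of $\Zp$ whose $i$-th term is a sum of modules
induced from the sign representations of the finite parabolic subgroups of rank
$i$. A computation of a field degree shows that these subgroups have order prime
to $p$ when $i\leq p-2$. There are then two steps. First, for a nontrivial finite
group, tensoring the resolution with the sign representation gives in low degrees
the augmented chain complex of a simplex. Hence homology with sign coefficients
vanishes below degree $p-2$. Second, a finite parabolic subgroup of rank $i$
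contributes to $H_k(W,\Zp)$ only through its homology with sign coefficients in
degree $k-i$. For $k>0$, a nonzero contribution needs both $i\geq p-1$ and
$k-i\geq p-2$, and therefore
\[
k\geq (p-1)+(p-2)=2p-3.
\]

Section~\ref{sec-prelim} contains the facts on Coxeter groups that we need and a
comparison with earlier work. The resolution is constructed in
\S\ref{sec-res}, and Theorem~\ref{main} is proved in \S\ref{sec-proof}. In
\S\ref{sec-other} we record what the argument gives without $p$-freeness.

\begin{notation}
The letter $p$ always denotes an odd prime, and $\Zp$ is the ring of $p$-local
integers. Unadorned tensor products are taken over $\Zp$. From group homology
\cite[Chapter III]{brown} we use the long exact sequence, Shapiro's lemma, and the
fact that the order of a finite group annihilates its homology in positive
degrees.
\end{notation}

\section{Preliminaries}\label{sec-prelim}
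\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite. Write $m(s,t)$ for the order of
$st$, $\ell$ for the length function, and $\eps(w)=(-1)^{\ell(w)}$ for the sign
character. Let $\Ze$ be the module $\Zp$ on which $W$ acts through $\eps$.

A subset $T\subseteq S$ generates the \emph{parabolic subgroup} $W_T$. The pair
$(W_T,T)$ is a Coxeter system of \emph{rank} $|T|$, its sign character is the
restriction of $\eps$, and it is $p$-free if $W$ is. We call $T$
\emph{spherical} if $W_T$ is finite. The \emph{descent set} of $w\in W$ is
\[
D(w)=\{s\in S\mid \ell(ws)<\ell(w)\}.
\]
It is empty only for $w=1$. We use three textbook facts: see
\cite[Propositions 2.3.1 and 2.4.4]{bb} for the first two and
\cite[\S\S5.3--5.4]{humphreys} for the third.
\begin{enumerate}
\item[(C1)] Every descent set $D(w)$ is spherical.
\item[(C2)] If $T$ is spherical, each coset $wW_T$ has a unique longest element,
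and this element is $w$ if and only if $T\subseteq D(w)$.
\item[(C3)] The rule $s\cdot\alpha_t=\alpha_t+2\cos(\pi/m(s,t))\,\alpha_s$ defines
a faithful representation of $W$ on the real vector space with basis
$(\alpha_t)_{t\in S}$.
\end{enumerate}

The $p$-freeness hypothesis enters only through the following lemma.

\begin{lem}\label{low-rank}
A finite $p$-free Coxeter group of rank at most $p-2$ has order prime to $p$.
\end{lem}
\begin{proof}
Put $N=2\prod_{s,t\in S}m(s,t)$, an integer prime to $p$. The matrices of the
representation (C3) have entries in $L=\Q(e^{2\pi i/N})$. If $p$ divides $|W|$,
take an element of order $p$. Its matrix has a primitive $p$-th root of unity
$\zeta$ as an eigenvalue, and its characteristic polynomial has degree $|S|$ and
coefficients in $L$. With $\varphi$ denoting Euler's function, we get
\[
|S|\geq[L(\zeta):L]=\varphi(Np)/\varphi(N)=p-1.\qedhere
\]
\end{proof}

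\subsection{Earlier work on the homology of Coxeter groups}
The results in this subsection are not used in our proofs.

The original proof of Theorem~\ref{main}, the only one we know of, is an
induction on the rank by means of two spectral sequences for the equivariant
homology of the Coxeter complex. The induction starts from the finite groups of
rank at most $2(p-2)$, which are handled through the classification. That step
uses the K\"unneth theorem, a theorem of Swan for type $A_n$, the
Lyndon--Hochschild--Serre spectral sequence for $B_n$ and $D_n$, transfer
arguments for $E_6$, $E_7$ and $E_8$, and Howlett's theorem for $p=3$.

Akita and Liu obtained Lemma~\ref{low-rank} from the classification
\cite[Proposition 3.1]{akita-liu}. The proof above is instead the classical
argument of Minkowski and Schur for finite linear groups over number fields (see
\cite{serre-bounds}). Akita and Liu also showed that the mod $p$ cohomology of a
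nontrivial finite $p$-free Coxeter group with sign coefficients vanishes below
degree $p-2$ \cite[Theorem 6.1]{akita-liu}, again by the classification and an
induction over Coxeter complexes. Claim~\ref{claim1} below is the $p$-local
homological form of their theorem, and we prove it directly.

The resolution of \S\ref{sec-res} is not new. It is an algebraic form of the
chain complex of the Davis complex with its decomposition into Coxeter cells
\cite[Chapters 7 and 8]{davis}, and filtering by length is the standard way to
prove such complexes acyclic. Deodhar \cite{deodhar} and Mathas \cite{mathas}
studied related complexes over Hecke algebras. Boyd \cite{boyd} computed
$H_2(W,\Z)$ and $H_3(W,\Z)$ from the spectral sequence of the Davis complex, and
Proposition~\ref{shift} is an elementary substitute for that spectral sequence.
Our contribution is the observation that this one resolution proves the vanishing
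with sign coefficients and then converts it into Theorem~\ref{main}.

\section{A resolution by left ideals}\label{sec-res}
In this section $W$ is any Coxeter group and $\Lambda=\Zp[W]$.

\subsection{The resolution}
Fix a total order on $S$. For $U\subseteq S$, let $K(U)$ be the chain complex of
free $\Zp$-modules with a basis element $[T]$ in degree $|T|$ for each
$T\subseteq U$, and with
\[
\partial[T]=\sum_{j=1}^{i}(-1)^{j-1}[T\setminus\{t_j\}]
\qquad\text{for } T=\{t_1<\dots<t_i\}.
\]
If $U\neq\varnothing$, then $K(U)$ is exact, being the augmented chain complex of
a simplex with degrees shifted by one.

For spherical $T$, put
\[
a_T=\sum_{u\in W_T}\eps(u)u,\qquad M_T=\Lambda a_T.
\]
We have $ua_T=\eps(u)a_T$ for $u\in W_T$, and $wa_T$ has support $wW_T$. So the
elements $wa_T$, with one $w$ chosen from each coset of $W_T$, form a $\Zp$-basis
of $M_T$, and
\begin{equation}\label{induced}
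M_T\cong\operatorname{Ind}_{W_T}^{W}\Ze.
\end{equation}
If $U\subseteq T$, then $a_T=\sum_v\eps(v)va_U$, where $v$ runs over
representatives of $W_T/W_U$. Hence $M_T\subseteq M_U$, and the modules
\[
C_i=\bigoplus_{\substack{T\text{ spherical}\\ |T|=i}}M_T\otimes[T]
\]
form a subcomplex $C$ of the complex of left $\Lambda$-modules
$\Lambda\otimes K(S)$.

\begin{pro}\label{resolution}
With the augmentation $C_0=\Lambda\to\Zp$, the complex $C$ is a resolution of the
trivial module $\Zp$.
\end{pro}
\begin{proof}
Let $\Lambda_n$ be the span of the elements of $W$ of length at most $n$, and
filter $C$ by the $\Zp$-subcomplexes $F_n=C\cap(\Lambda_n\otimes K(S))$. Then
\[
F_n/F_{n-1}\subseteq(\Lambda_n/\Lambda_{n-1})\otimes K(S)
=\bigoplus_{\ell(w)=n}w\otimes K(S).
\]
By (C2), the elements $wa_T$ with $T\subseteq D(w)$ form a basis of $M_T$. They
have disjoint supports, and each $wa_T$ is $w$ plus a combination of shorter
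elements. Thus $F_n/F_{n-1}$ is spanned by the $w\otimes[T]$ with $\ell(w)=n$ and
$T$ a spherical subset of $D(w)$. By (C1) every subset of $D(w)$ is spherical, so
\[
F_n/F_{n-1}=\bigoplus_{\ell(w)=n}w\otimes K(D(w)).
\]
This complex is exact for $n\geq1$. As $C=\bigcup_nF_n$, the inclusion of
$F_0=\Zp\cdot(1\otimes[\varnothing])$ into $C$ is an isomorphism on homology.
Finally, the augmentation kills $\partial C_1=\sum_{s\in S}\Lambda(1-s)$ and maps
$F_0$ isomorphically onto $\Zp$.
\end{proof}

\subsection{A vanishing criterion}
Dimension shifting along $C$ reduces the problem to finite parabolic subgroups.

\begin{pro}\label{shift}
Let $k\geq0$. If $H_{k-|T|}(W_T,\Ze)=0$ for every spherical $T$ with $|T|\leq k$,
then $H_k(W,\Zp)=0$.
\end{pro}
\begin{proof}
By \eqref{induced} and Shapiro's lemma, $H_{k-i}(W,C_i)=0$ for $0\leq i\leq k$.
Put $B_0=\Zp$ and $B_i=\partial C_i$ for $i\geq1$. The short exact sequences
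$0\to B_{i+1}\to C_i\to B_i\to0$ give injective connecting maps
\[
H_k(W,B_0)\hookrightarrow H_{k-1}(W,B_1)\hookrightarrow\dots
\hookrightarrow H_0(W,B_k).
\]
The last group is a quotient of $H_0(W,C_k)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}
The two steps described in the introduction are the following.

\begin{claim}\label{claim1}
If $W$ is a nontrivial finite $p$-free Coxeter group, then $H_j(W,\Ze)=0$ for
$0\leq j\leq p-3$.
\end{claim}
\begin{claim}\label{claim2}
Theorem~\ref{main} follows from Claim~\ref{claim1}.
\end{claim}

We begin with the second.

\subsection{Proof of Claim \ref{claim2}}
Let $W$ be $p$-free, let $1\leq k\leq2(p-2)$, and let $T$ be spherical with
$|T|\leq k$. By Proposition~\ref{shift}, it is enough to show that
$H_{k-|T|}(W_T,\Ze)=0$.

If $|T|\leq p-2$, then $|W_T|$ is a unit of $\Zp$ by Lemma~\ref{low-rank}, so
$H_j(W_T,\Ze)=0$ for $j>0$. The degree $k-|T|$ can be zero only when
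$T\neq\varnothing$, and then $H_0(W_T,\Ze)=\Zp/2\Zp=0$.

If $|T|\geq p-1$, then $k-|T|\leq p-3$, and Claim~\ref{claim1} applies to $W_T$.
\qed

\subsection{Proof of Claim \ref{claim1}}
Since $W$ is finite, every $T\subseteq S$ is spherical. For $|T|\leq p-2$, the
order $|W_T|$ is a unit by Lemma~\ref{low-rank}. Then $a_T/|W_T|$ is an
idempotent generating $M_T$, so $M_T$ is a projective $\Lambda$-module. Thus $C$
agrees in degrees at most $p-2$ with a projective resolution of $\Zp$, and
\[
H_j(W,\Ze)\cong H_j(\Ze\otimes_\Lambda C)\qquad(j\leq p-3).
\]

Extend $\eps$ to a ring homomorphism $\Lambda\to\Zp$ and consider the chain map
\[
\Ze\otimes_\Lambda C\longrightarrow K(S),\qquad
1\otimes(x\otimes[T])\longmapsto\eps(x)[T].
\]
The summand of the source indexed by $T$ is generated over $\Zp$ by
$1\otimes(a_T\otimes[T])$, and this element is sent to $|W_T|\cdot[T]$. The map
is therefore bijective in degrees at most $p-2$. It follows that
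$H_j(W,\Ze)\cong H_j(K(S))$ for $j\leq p-3$, and $K(S)$ is exact because
$S\neq\varnothing$.
\qed

\medskip
This completes the proof of Theorem~\ref{main}.

\section{Vanishing ranges without $p$-freeness}\label{sec-other}
The same argument gives a vanishing range for every Coxeter group.

\begin{thm}\label{general}
Let $d\geq1$, and suppose that every finite parabolic subgroup of $W$ of rank at
most $d$ has order prime to $p$. Then $H_k(W,\Zp)=0$ for $1\leq k\leq2d$.
\end{thm}
\begin{proof}
The hypothesis passes to parabolic subgroups. Use it in place of
Lemma~\ref{low-rank} in \S\ref{sec-proof}, and replace $p-3$, $p-2$ and $p-1$
there by $d-1$, $d$ and $d+1$.
\end{proof}

Theorem~\ref{main} is the case $d=p-2$. The two extreme cases recover other known
results: the first is a consequence of Howlett's theorem \cite{howlett}, and the
second is proved in \cite[\S5.2]{akita}.

\begin{cor}
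Every Coxeter group $W$ satisfies $H_1(W,\Zp)=H_2(W,\Zp)=0$. If $W$ has no element
of order $p$, then $H_k(W,\Zp)=0$ for all $k>0$.
\end{cor}
\begin{proof}
Parabolic subgroups of rank one have order two, so Theorem~\ref{general} always
applies with $d=1$. If $W$ has no element of order $p$, it applies for every $d$.
\end{proof}

\end{document}
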